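\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cdet}{\mathcal{C}_{\mathrm{det}}}
\newcommand{\Cube}{\mathsf{Cube}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\emp}{\mathrm{emp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\samp}{\mathrm{samp}}
\newcommand{\any}{\mathrm{any}}
\newcommand{\id}{\mathrm{id}}

\title{The Pointwise Ergodic Theorem in Markov Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
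We prove that Birkhoff's pointwise ergodic theorem holds in every distributive Markov category which has a Kolmogorov power $2^\omega$ and a test for whether a stream of bits is zero. No conditionals, positivity, enrichment or empirical sampling morphisms are assumed. The reason is that these axioms already force probabilities to be real-valued and countably additive: every morphism into $2^\omega$ is determined by a deterministic map into the space of ordinary probability measures.
\end{abstract}

\tableofcontents

\section{Introduction}

A Markov category records how random processes are composed, run side by side, and have their outputs copied or discarded. It does not say what a probability is. A good deal of probability theory survives in this generality, including the zero--one laws \cite{FR}, de Finetti's theorem \cite{FGP} and the ergodic decomposition theorem \cite{MP,EP}. Limit theorems have been harder to reach, since the axioms mention neither numbers nor convergence.

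The strongest result so far is due to Fritz, Gonda, Lorenzin, Perrone and Shah Mohammed \cite{FGLPS}. They derive the strong law of large numbers after postulating an \emph{empirical sampling morphism}, which draws from the limiting empirical measure of a sequence, and they name ergodic theorems as a goal for future work. Perrone and Van Belle \cite{PV} treat martingale convergence using topologies on the homsets, and Das and Suda \cite{DS} take a ``Birkhoff property'' as a hypothesis. In each case something about convergence is supplied from outside. This leaves a basic question: does the pointwise ergodic theorem follow from the ordinary structural axioms, such as coproducts and Kolmogorov products?

There is reason for doubt. Kolmogorov products can be adjoined formally to a Markov category \cite{MS,LZ}, even one whose weights are negative or merely record what is possible. However, those constructions provide no predicate which looks at a whole infinite sequence. We therefore ask for one such predicate, namely whether a stream of bits contains a $1$. We say that a Markov category with coproducts, the Kolmogorov power $2^\omega$ and this predicate has \emph{decidable streams} (Definition~\ref{def:streams}). Such a category contains an object $\R$ with all its Borel operations, and we construct an integral in it. Our first theorem answers the question.

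\begin{theorem}\label{thm:ergodic}
Let $\cC$ be a Markov category with decidable streams. Let $p:A\to W$ be any morphism, let $T:W\to W$ be deterministic with $Tp=p$, and let $f:W\to\R$ be deterministic and $p$-integrable. Then there is a deterministic, $p$-integrable $\bar f:W\to\R$ with $\bar fT=\bar f$ such that:
\begin{enumerate}
\item The averages $\frac1n\sum_{k<n}fT^k$ converge to $\bar f$ with probability one and in $L^1$.
\item $\int e\bar f\,dp=\int ef\,dp$ for every deterministic $e:W\to2$ with $eT=e$.
\item If $p$ is ergodic, then $\bar fp=\int f\,dp$.
\end{enumerate}
\end{theorem}

The objects $A$ and $W$ are arbitrary, and the terms are defined in Section~\ref{sec:ergodic}. We deduce the theorem from a description of all morphisms of $\cC$ into Borel spaces. Call a standard Borel space a \emph{cube} if it is uncountable or has $2^n$ points for some $n\ge0$, and write $GX$ for the space of probability measures on $X$.

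\begin{theorem}\label{thm:rep}
Let $\cC$ be a Markov category with decidable streams. For every object $A$ and cube $X$ there is an injection
\[\cC(A,X)\to\Cdet(A,GX),\qquad p\mapsto p^\sharp,\]
with the following properties.
\begin{enumerate}
\item $(fp)^\sharp=Gf\circ p^\sharp$ for every Borel map $f$ between cubes.
\item $p^\sharp=\delta\circ p$ if $p$ is deterministic.
\item $\langle p,q\rangle^\sharp=\nabla\circ\langle p^\sharp,q^\sharp\rangle$ for every $q:A\to Y$ with $Y$ a cube.
\item $(pq)^\sharp=\mathrm{bar}\circ(p^\sharp q)^\sharp$ for every $q:A'\to A$.
\end{enumerate}
These injections are all bijective if and only if there is a morphism $I\to2$ invariant under negation.
\end{theorem}

Here $\delta$, $\nabla$ and $\mathrm{bar}$ form Dirac measures, product measures and barycenters. Thus negative, infinitesimal and possibilistic weights are all excluded by the axioms. Fritz, Gonda and Perrone \cite{FGP} asked for new models of their synthetic de Finetti theorem. Theorem~\ref{thm:rep} shows that in a model with decidable streams, distributions on Borel spaces are just ordinary measures depending on a parameter.

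The closest earlier result is due to Rischel \cite{Rischel}. Extending a theorem of Chen \cite{Chen}, he shows that $\mathsf{BorelStoch}$ is initial among countably extensive Boolean Markov categories with a fair coin and countable Kolmogorov products. That gives a functor \emph{into} each such category, whereas an ergodic theorem must also handle the morphisms outside its image. Real scalars have also been derived from axioms on effect monoids \cite{WWW}, where addition, an order and suprema are assumed. We assume none of these.

The main step in our proof uses a random walk to compare an unknown coin with a fair one, and so extracts a binary expansion of its bias. The classical limit theorems are used as inputs. We do not reprove them for measures; we prove that they hold in every model of the axioms.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{Fritz}, to which we refer for background.

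\begin{definition}
A \emph{Markov category} is a symmetric monoidal category $\cC$ whose unit $I$ is terminal, and whose objects carry commutative comonoid structures $\mathrm{copy}_X:X\to X\otimes X$ compatible with $\otimes$. A morphism $f:X\to Y$ is \emph{deterministic} if $\mathrm{copy}_Yf=(f\otimes f)\mathrm{copy}_X$.
\end{definition}

The deterministic morphisms form a subcategory $\Cdet$ in which $\otimes$ is the Cartesian product. For $p:A\to X$ and $q:A\to Y$ we write $\langle p,q\rangle=(p\otimes q)\mathrm{copy}_A$.

A Markov category is \emph{distributive} \cite{AFK} if it has finite coproducts, with deterministic injections, and they are preserved by each $A\otimes-$. Then $2=I+I$ is a Boolean algebra object in $\Cdet$. A \emph{Kolmogorov power} $X^\omega$ is a limit of the tower of projections $X^{n+1}\to X^n$ which is preserved by each $A\otimes-$ and has deterministic legs. It is also a product in $\Cdet$ \cite{FR}.

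By Kuratowski's theorem, the cubes are the measurable spaces isomorphic to $2^J$ for a countable set $J$. With Borel maps they form a category $\Cube$, which is closed under countable products and under $G$. \emph{All subsets of cubes and all maps between cubes are Borel unless they are described as morphisms of $\cC$.} We write $\chi_E$ for the indicator of $E$, and $\lambda$ for the uniform measure on $2^\omega$.

Fix an isomorphism $X\cong2^J$ for each cube, and give $X$ the resulting compact topology. Let $\emp:X^\omega\to GX$ send $x$ to the weak limit of $\frac1n\sum_{k<n}\delta_{x_k}$ if it exists, and to a fixed measure otherwise. We use the following classical facts about cubes. For (F2)--(F5), see \cite{Kallenberg}.

\begin{enumerate}
\item[(F1)] The Borel algebra $\Sigma(2^J)$ is the free Boolean $\sigma$-algebra on the sets $\{x_j=1\}$, $j\in J$. This is a form of the Loomis--Sikorski theorem \cite{Halmos}.
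\item[(F2)] There is a map $s:GX\times2^\omega\to X$ with $s(\mu,-)_*\lambda=\mu$ for all $\mu$.
\item[(F3)] The empirical measures of $\mu^\omega$-almost every sequence converge to $\mu$.
\item[(F4)] (Birkhoff) If $\sigma$ preserves a probability measure and $h$ is integrable, then $\frac1n\sum_{k<n}h\sigma^k$ converges almost everywhere and in $L^1$. The limit has the same integral as $h$ over every invariant set.
\item[(F5)] (de Finetti) If $\Pi\in G(X^\omega)$ is invariant under finite permutations of the coordinates, then $\Pi=\int\emp(x)^\omega\,\Pi(dx)$.
\end{enumerate}

\section{Markov categories with decidable streams}

\begin{definition}\label{def:streams}
A Markov category $\cC$ has \emph{decidable streams} if it is distributive and has an object $2^\omega$, with deterministic maps $\pi_n:2^\omega\to2$, such that:
\begin{enumerate}
\item[(K)] The $\pi_n$ exhibit $2^\omega$ as the limit of the tower $(2^n)_n$, both in $\cC$ and in $\Cdet$.
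\item[(Z)] There is a deterministic morphism $\any:2^\omega\to2$ with $\any(0,0,\dots)=0$ and $\pi_n\le\any$ for all $n$.
\end{enumerate}
\end{definition}

Any Kolmogorov power of $2$ satisfies (K).

\begin{example}
Markov kernels between standard Borel spaces, or between arbitrary measurable spaces, form a category with decidable streams. So do the kernels between quasi-Borel spaces of \cite{HKSY}. So does every Boolean extensive Markov category with countable Kolmogorov products in the sense of \cite{Rischel}: there the zero stream is a summand of $2^\omega$, and $\any$ is the indicator of its complement.
\end{example}

The deterministic part of the theory follows from (F1). Compare Chen's universal property of standard Borel spaces \cite{Chen}.

\begin{proposition}\label{prop:borel}
If $\cC$ has decidable streams, then each $B(A)=\Cdet(A,2)$ is a Boolean $\sigma$-algebra. There is a functor $\Cube\to\Cdet$, preserving countable products and the object $2$, such that deterministic morphisms $d:A\to X$ correspond bijectively to $\sigma$-homomorphisms $\Sigma(X)\to B(A)$, by $d\mapsto(H\mapsto\chi_Hd)$.
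\end{proposition}
\begin{proof}
A sequence $a_n\in B(A)$ defines a deterministic $a:A\to2^\omega$, and $\any\circ a$ is an upper bound for it. The morphism $2^\omega\otimes2\to2$ given by $(x,y)\mapsto\any((x_n\wedge y)_n)\wedge\neg y$ vanishes on both summands $y=0$ and $y=1$. If $a_n\le b$ for all $n$, composing it with $\langle a,b\rangle$ gives $\any\circ a\le b$. So $B(A)$ has countable joins, and precomposition with deterministic morphisms preserves them.

By (F1) and (K),
\[\mathrm{Hom}_\sigma(\Sigma(2^J),B(A))\cong B(A)^J\cong\Cdet(A,2^J),\]
naturally in $A\in\Cdet$. The Yoneda lemma now gives the functor. It preserves countable products because, by (F1), $\Sigma$ takes them to coproducts.
\end{proof}

From now on we identify a cube with its image in $\cC$. We say that a deterministic $d:A\to X$ \emph{lies in} $H\subseteq X$ if $\chi_Hd=1$. By Proposition~\ref{prop:borel}, the sets in which $d$ lies form a filter closed under countable intersections. For maps of cubes $f,g:X\to Y$ we have
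\begin{equation}\label{eq:liesin}
fd=gd\iff d\text{ lies in }\{f=g\}.
\end{equation}
Indeed, if $Y=2^J$, both sides say that $d$ lies in $\{f_j=g_j\}$ for each $j\in J$.

\begin{remark}
Both halves of (K) are needed, and so is (Z).
\begin{enumerate}
\item In the category of sets and total relations, only the uniqueness part of (K) in $\cC$ fails. The full relation $I\to2^\omega$ is shift invariant and contains sequences whose averages diverge, so the ergodic theorem is false.
\item For bounded signed kernels of total mass one between standard Borel spaces, only the existence part of (K) in $\cC$ fails. Here weights can be negative.
\item In the Kleisli category of the nonempty Vietoris monad on compact Hausdorff spaces, only (Z) fails. The state $\{0,1\}$ of $2$ is invariant under negation, and is equal to the conjunction of two independent copies of itself. No real probability has both properties.
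\end{enumerate}
\end{remark}

\section{Systems of laws}

Most of our arguments concern morphisms out of one fixed object. We isolate the properties of these morphisms that we need, because the resulting notion is stable under case distinctions.

\begin{definition}
A \emph{system of laws} is a functor $L:\Cube\to\mathsf{Set}$, written $f\mapsto f_*$, which preserves the terminal object, together with a natural, associative, commutative and unital operation $\times:L(X)\times L(Y)\to L(X\times Y)$, such that:
\begin{enumerate}
\item[(L1)] $L(2^\omega)\to\lim_nL(2^n)$ is a bijection.
\item[(L2)] Let $p\in L(X)$, $q\in L(Y)$ and $e:Y\to\{0,\dots,k\}$. If $f_0,\dots,f_k:X\to Z$ all carry $p$ to $r$, then $(x,y)\mapsto(f_{e(y)}(x),y)$ carries $p\times q$ to $r\times q$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:system}
If $\cC$ has decidable streams and $A\in\cC$, then $L(X)=\cC(A,X)$, with $p\times q=\langle p,q\rangle$, is a system of laws.
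\end{proposition}
\begin{proof}
Only (L2) needs an argument. Repeating some $f_i$, we may suppose that they are indexed by $2^m$. Let $F(x,i)=f_i(x)$ and $u=F(p\otimes\id):A\otimes2^m\to Z$. By distributivity $A\otimes2^m$ is a coproduct of copies of $A$, and $u$ restricts to $r$ on each. So $u$ is the projection to $A$ followed by $r$. The law in question is $(u\otimes\id_Y)\langle\id_A,\langle e,\id_Y\rangle q\rangle$, which is therefore $\langle r,q\rangle$.
\end{proof}

Fix a system of laws $L$. We use the language of random variables: ``if $x\sim p$ then $f(x)\sim r$'' means $f_*p=r$. Each point $x\in X$ gives a law $\delta_x$. By (L1), laws on a countable product $\prod_nX_n$ correspond bijectively to compatible families of laws on the $X_0\times\dots\times X_n$. In particular we can form countable products $\prod_np_n$ and powers $p^\omega$. By uniqueness these are natural, and are invariant under regrouping and reindexing the factors.

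A law $d$ is \emph{deterministic} if $(x,x)\sim d\times d$ for $x\sim d$. We write $D(X)$ for the set of such laws. They are closed under pushforward and countable products, and a law on $2^J$ is deterministic if all its finite marginals are. If $d$ is deterministic and $x\sim d$, then $(x,x,\dots)\sim d^\omega$.

\begin{lemma}\label{lem:cont}
Let $p\in L(X)$ and $q\in L(X')$. Let $f_n:X\to Y$ and $g_n:X'\to Y$ be sequences of maps which at each point are eventually equal to $f$ and $g$ respectively. If $(f_0,\dots,f_n)_*p=(g_0,\dots,g_n)_*q$ for all $n$, then $f_*p=g_*q$.
\end{lemma}
\begin{proof}
The two sequences have the same law on $Y^\omega$. Apply a map $\mathrm{ev}:Y^\omega\to Y$ which returns the eventual value of a sequence if it has one, and a fixed point otherwise.
\end{proof}

\begin{lemma}\label{lem:cases}
Let $b\in D(2)$. Then $L$ is isomorphic to a product $L_0\times L_1$ of systems of laws, such that the image of $b$ in $L_i$ is $\delta_i$.
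\end{lemma}
\begin{proof}
For $p,q\in L(X)$, let $p\triangleright q$ be the law of ``$x$ if $v=1$, else $y$'', where $(v,x,y)\sim b\times p\times q$. This operation commutes with pushforward. By (L2), $p\triangleright p=p$. Since $b$ is deterministic,
\[(p\triangleright q)\triangleright(p'\triangleright q')=p\triangleright q',\qquad(p\triangleright q)\times(p'\triangleright q')=(p\times p')\triangleright(q\times q').\]
We use the standard decomposition of a rectangular band. Put $p\equiv_1q$ if $p\triangleright r=q\triangleright r$ for some, equivalently all, $r$. Define $\equiv_0$ likewise using $r\triangleright-$. Both relations are compatible with pushforward and with $\times$. Let $L_i=L/{\equiv_i}$.

We have $p\equiv_1p\triangleright q\equiv_0q$. If $p\equiv_1q$ and $p\equiv_0q$, then $p=p\triangleright p=q\triangleright p=q\triangleright q=q$. So $L\to L_0\times L_1$ is bijective. Also $b=\delta_1\triangleright\delta_0\equiv_i\delta_i$.

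Each $L_i$ satisfies (L1), since a product of two maps between nonempty sets is bijective only if both are. For (L2) in $L_1$, suppose $f_{j*}p\equiv_1r$ for all $j$. Fix $z\in Z$, and let $f'_j(x,v)$ be $f_j(x)$ if $v=1$ and $z$ otherwise. Each $f'_j$ carries $p\times b$ to $r\triangleright\delta_z$. Apply (L2) in $L$ to these maps and project to $L_1$. The case of $L_0$ is symmetric.
\end{proof}

Hence, to prove equations between laws, or to find laws satisfying given equations, we may assume that a given $b\in D(2)$ is $\delta_0$ or $\delta_1$. We call this \emph{arguing by cases}. If $\delta_0=\delta_1$ then every $L(X)$ is a singleton and there is nothing to prove, so we call such a case \emph{trivial}.

Since we have no positivity assumption, there are at first two notions of a small set.

\begin{definition}
Let $p\in L(X)$. A set $N\subseteq X$ is \emph{null} if $\chi_{N*}p=\delta_0$. It is \emph{negligible} if $f_*p=g_*p$ whenever $f$ and $g$ agree outside $N$. A property holds \emph{almost surely} if it holds outside a negligible set.
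\end{definition}

Negligible sets are null. If $h^{-1}(N)$ is negligible for $p$, then $N$ is negligible for $h_*p$.

\begin{lemma}\label{lem:ideal}
A set $N$ is negligible if and only if $(x,\chi_N(x))\sim p\times\delta_0$ for $x\sim p$. The negligible sets form a $\sigma$-ideal.
\end{lemma}
\begin{proof}
The condition is clearly necessary. If it holds and $f=g$ outside $N$, push it forward along the map $h$ with $h(x,0)=f(x)$ and $h(x,1)=g(x)$ to get $g_*p=f_*p$.

Subsets and finite unions of negligible sets are negligible, by modifying a map on one set at a time. If all the $N_k$ are negligible, it follows that $(x,\chi_{N_0}(x),\chi_{N_1}(x),\dots)$ and $(x,0,0,\dots)$ have the same finite marginals, and hence the same law. So $\bigcup_kN_k$ satisfies the condition.
\end{proof}

A \emph{tail map} on $X^\omega$ is one whose value is unaffected by changing finitely many coordinates. A \emph{tail set} is a set whose indicator is a tail map. The next lemma is the zero--one law of \cite{FR}, with the same proof.

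\begin{lemma}\label{lem:01}
Let $t$ be a tail map and $d=t_*p^\omega$. Then $d$ is deterministic, and $(x,t(x))\sim p^\omega\times d$ for $x\sim p^\omega$. In particular, null tail sets are negligible.
\end{lemma}
\begin{proof}
Since $t(x)$ is a function of $(x_k)_{k\ge n}$, we have $(x_0,\dots,x_{n-1},t(x))\sim p^n\times d$ for every $n$. So $(x,t(x))\sim p^\omega\times d$, and then $(t(x),t(x))\sim d\times d$.
\end{proof}

Arguing by cases, we may therefore assume that a given tail set is either negligible or almost sure.

We next rule out laws with infinitesimal mass on a set $E$. The idea is that the first visit to $E$ would then be uniformly distributed on $\Z$, and that finite marginals cannot distinguish $\Z$ from its cosets in the $2$-adic integers $\Z_2$.

\begin{lemma}\label{lem:adic}
Let $E\subseteq X$, and suppose that almost surely only finitely many terms of $x\sim p^\omega$ are in $E$. If $f:X\to Y$ has the constant value $a$ outside $E$, then $f_*p=\delta_a$.
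\end{lemma}
\begin{proof}
Let $y\sim(f_*p)^\Z$. Its support $\{n:y_n\ne a\}$ is almost surely finite, and its law is invariant under the shift $(\sigma y)_n=y_{n+1}$. For $\alpha\in\Z_2$ define $\phi_\alpha:Y^\Z\to\Z_2\times Y^\Z$ as follows. If the support of $y$ is finite and nonempty, with least element $\ell$, put
\[\phi_\alpha(y)=(\ell+\alpha,\sigma^\ell y).\]
Otherwise put $\phi_\alpha(y)=(0,(a)_{n\in\Z})$.

Since $\phi_\alpha\sigma^{-1}=\phi_{\alpha+1}$, the law of $\phi_\alpha(y)$ is the same for all $\alpha\in\Z$. For any $\alpha\in\Z_2$, its marginal on $\Z/2^k\times Y^\Z$ depends only on $\alpha$ modulo $2^k$. Identifying $\Z_2$ with $2^\omega$ by binary digits, we see from (L1) that the law is the same for all $\alpha\in\Z_2$.

Let $\psi(\gamma,w)$ be $w_{-\gamma}$ if $\gamma\in\Z$, and $a$ otherwise. Then $\psi\phi_0(y)=y_0$ whenever the support is finite. For $\alpha\notin\Z$, the map $\psi\phi_\alpha$ is constantly $a$. So $y_0\sim\delta_a$.
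\end{proof}

\section{Fair coins and random walks}

\begin{definition}
A \emph{fair coin} is a law $c\in L(2)$ with $\neg_*c=c$.
\end{definition}

We did not assume that a fair coin exists. A version of von Neumann's trick \cite{vN} produces one wherever there is any randomness.

\begin{proposition}\label{prop:dichotomy}
For every $p\in L(X)$ there is a decomposition $L\cong L_0\times L_1$ such that $p$ is deterministic in $L_0$, and $L_1$ contains a fair coin.
\end{proposition}
\begin{proof}
Let $x\sim p^\omega$, and decompose $L$ according to the tail set
\[H=\{x_{2n}\ne x_{2n+1}\text{ for infinitely many }n\}.\]

Suppose $H$ is almost sure. The involution $\tau$ which exchanges $x_{2n}$ and $x_{2n+1}$ for every $n$ preserves $p^\omega$, and $\tau x\ne x$ almost surely. Choose a Borel linear order on $X^\omega$. The indicators of $x<\tau x$ and $\tau x<x$ have the same law and are almost surely complementary. Their law is therefore a fair coin.

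Suppose $H$ is negligible. Its preimage under the shift is a null tail set, so it is negligible too. Hence $x$ is almost surely eventually constant. Let $h:X\to2^k$ be any map. The finitely many tail sets $\{h(x_n)=a\text{ eventually}\}$, for $a\in2^k$, have almost sure union. Arguing by cases, we may assume that one of them is almost sure. Then $h_*p=\delta_a$ by Lemma~\ref{lem:adic}. Thus every finite marginal of $p$ is deterministic, and so is $p$.
\end{proof}

\emph{For the rest of this section, $c$ is a fair coin in $L$.} By (L2), adding to a fair bit a function of variables independent of it does not change the joint law. Rischel \cite{Rischel} uses this to show that fair coins are unique. We use it to apply a symmetry on only part of a space.

\begin{lemma}\label{lem:swap}
Let $p\in L(X)$.
\begin{enumerate}
\item Let $\tau$ be an involution preserving $p$, and let $E$ be $\tau$-invariant. The map $\tau_E$ which is $\tau$ on $E$ and the identity elsewhere preserves $p$.
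\item Let $\tau_n$ be involutions preserving $p$, and let $E_n$ be pairwise disjoint sets with $E_n$ invariant under $\tau_n$. Let $\rho$ be $\tau_n$ on $E_n$ and the identity elsewhere. If $f$ is constant outside $\bigcup_nE_n$, then $(f\rho)_*p=f_*p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(x,z)\sim p\times c$. By (L2), $\tau^zx\sim p$ and $(x,z\oplus\chi_E(x))\sim p\times c$. Therefore
\[\tau_E(\tau^zx)=\tau^{z\oplus\chi_E(x)}x\sim p,\]
which proves the first part.

For the second, let $f=a$ outside $\bigcup_nE_n$. Let $f_n$ be $f$ on $E_0\cup\dots\cup E_n$ and $a$ elsewhere. The composite $\rho_n$ of the maps $(\tau_k)_{E_k}$ for $k\le n$ preserves $p$, and $f_k\rho_n=f_k\rho$ for $k\le n$. Apply Lemma~\ref{lem:cont} to the sequences $f_n$ and $f_n\rho$.
\end{proof}

\begin{lemma}\label{lem:null}
If almost surely only finitely many terms of $x\sim p^\omega$ are in $E$, then $E$ is negligible for $p$. In particular, every null set is negligible.
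\end{lemma}
\begin{proof}
Let $g,g'$ agree on $F=X\setminus E$. Fix $a\in X$, and let $k(x)$ be $(1,x)$ on $E$ and $(0,a)$ on $F$. By Lemma~\ref{lem:adic}, $k_*p=\delta_{(0,a)}$. For $(x,y)\sim p\times p$, put
\[h(x,y)=\begin{cases}g'(x)&x\in E\\g(y)&x\in F,\end{cases}\qquad h'(x,y)=\begin{cases}h(x,y)&y\in E\\g'(x)&y\in F.\end{cases}\]
The map $h$ is a function of $(k(x),y)$, with value $g(y)$ when $k(x)=(0,a)$. So its law is $g_*p$. Likewise $h'$ is a function of $(x,k(y))$, and its law is $g'_*p$. But $h'=h\tau_{F\times F}$, where $\tau(x,y)=(y,x)$. By Lemma~\ref{lem:swap}, $g_*p=g'_*p$.

If $E$ is null, then $(\chi_E(x_n))_n\sim\delta_{(0,0,\dots)}$. So the tail set of sequences with infinitely many terms in $E$ is null, hence negligible, and the first assertion applies.
\end{proof}

In particular, negligible sets now pull back along maps which preserve the law. Also $z\sim c^\omega$ almost surely contains infinitely many ones, as was shown for extensive categories in \cite{Rischel}. Indeed, in the other case Lemma~\ref{lem:null} gives $c=\delta_0$. Fairness then gives $c=\delta_1$, so that case is trivial.

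We now extend this to every set of measure zero. The proof rearranges fair bits, as in \cite{Rischel}, using the allocation of intervals familiar from Kraft's inequality.

\begin{lemma}\label{lem:fubini}
Let $d\in D(\Theta)$, and let $N\subseteq\Theta\times2^\omega$ satisfy $\lambda(N_\theta)=0$ for all $\theta$. Then $N$ is negligible for $d\times c^\omega$.
\end{lemma}
\begin{proof}
Enlarging $N$, we may assume it is invariant under changing finitely many bits of the second coordinate. If $(\theta_n,z_n)_n\sim(d\times c)^\omega$, then $(\mathrm{ev}((\theta_n)_n),z)\sim d\times c^\omega$, and membership of this pair in $N$ is a tail condition. So by Lemma~\ref{lem:01} we may argue by cases. It suffices to show that the case where $N$ is almost sure is trivial.

Call a set \emph{fibrewise open} if it has the form $U=\bigcup_w\Theta_w\times[w]$, where $w$ ranges over finite words and $[w]$ is the cylinder of $w$. For every Borel set $M$ and $\varepsilon>0$ there is a fibrewise open $U\supseteq M$ with $\lambda(U_\theta\setminus M_\theta)\le\varepsilon$ for all $\theta$. This follows from the monotone class theorem. The claim is clear for finite unions of sets $\Theta'\times[w]$, and it passes to countable unions. If $M_n$ decreases to $M$, let $n(\theta)$ be least with $\lambda((M_n\setminus M)_\theta)\le\varepsilon/2$, and over the Borel set $\{n(\theta)=n\}$ use an $\varepsilon/2$-approximation of $M_n$.

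Choose a fibrewise open $U\supseteq N$ with $\lambda(U_\theta)\le1/2$ for all $\theta$. Let $U_n$ be the part of the union with $|w|\le n$. Its section at $\theta$ consists of some number $k_n(\theta)$ of cylinders of length $n$. Let $V_n$ be the set whose section at $\theta$ consists of the first $k_n(\theta)$ such cylinders in lexicographic order. The $V_n$ increase, and their union $V$ is contained in $\{z_0=0\}$.

Every permutation of the set $2^n$ preserves $c^n$. Indeed, the transposition of two words differing in one place does so by Lemma~\ref{lem:swap}, and these transpositions generate. For each $\theta$, the sections of $U_0,\dots,U_n$ and of $V_0,\dots,V_n$ form two chains of subsets of $2^n$ with the same cardinalities. So a permutation of $2^n$ carries the first chain to the second, and we can choose it as a function of the first chain. By (L2), $(\chi_{U_0},\dots,\chi_{U_n})$ and $(\chi_{V_0},\dots,\chi_{V_n})$ have the same law.

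By Lemma~\ref{lem:cont}, $\chi_U$ and $\chi_V$ have the same law. If $N$ is almost sure, so are $U$ and $V$. Then $c=\delta_0$, and the case is trivial.
\end{proof}

We come to the main step. Let $m(p,q)$ be the law of ``$x$ if $z=1$, else $y$'', where $(z,x,y)\sim c\times p\times q$. The next lemma says that any coin is either at most half or at least half likely to show $1$. A random walk is used in a similar way by Nacu and Peres \cite{NP} to double an unknown real bias.

\begin{lemma}\label{lem:half}
For every $p\in L(2)$ there are $d\in D(2)$ and $p'\in L(2)$ with $p=m(d,p')$.
\end{lemma}
\begin{proof}
Let $x\sim p^\omega$ and $S_n=\sum_{i<n}(2x_i-1)$. We first show that $S$ is almost surely unbounded. Cut $x$ into consecutive blocks of length $k$, and let $H_k$ be the tail set on which only finitely many blocks are constant. Suppose $H_k$ is almost sure. By Lemma~\ref{lem:null} the constant words are null for $p^k$, so any $k$ given coordinates of $x$ are almost surely not all equal. But among any $2k-1$ bits there are $k$ equal ones, so this case is trivial. Hence each $H_k$ is negligible. Every bounded walk belongs to some $H_k$.

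Being bounded below is a tail condition. Arguing by cases, and exchanging $0$ and $1$ if necessary, we may therefore assume that $S$ is almost surely unbounded below.

Let $R_n$ be the set on which $S$ first returns to $0$ at time $n>0$, and let $R=\bigcup_nR_n$. A walk which starts upwards and is unbounded below must return. So $x_0=x_0\wedge\chi_R(x)$ almost surely. Reversing the order of the first $n$ coordinates preserves $p^\omega$ and $R_n$. On $R_n$ it changes the value of $x_0$, since the first and last steps of an excursion are opposite. By Lemma~\ref{lem:swap}(2),
\[x_0\wedge\chi_R(x)\sim p\qquad\text{and}\qquad(\neg x_0)\wedge\chi_R(x)\sim p.\]
Now take $(x,z)\sim p^\omega\times c$. By (L2), $(x_0\oplus z)\wedge\chi_R(x)\sim p$. By (L2) again, $(x,x_0\oplus z)\sim p^\omega\times c$. So $p$ is the law of the conjunction of $\chi_R(x)$ with an independent fair bit. That is, $p=m(\delta_0,\chi_{R*}p^\omega)$.
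\end{proof}

Iterating the lemma gives a binary expansion, as in Escard\'o and Simpson's description of the interval by iterated midpoints \cite{ES}. There the expansion determines its value by an axiom, while here we must prove that it does.

Let $\nu(z)$ be the position of the first $1$ in $z\in2^\omega$, with $\nu(z)=0$ if there is none. Let $\val(\theta)=\sum_n2^{-n-1}\theta_n$. For $d\in D(2^\omega)$, let $\beta(d)$ be the law of $\theta_{\nu(z)}$, where $(\theta,z)\sim d\times c^\omega$.

\begin{proposition}\label{prop:binary}
Every $p\in L(2)$ equals $\beta(d)$ for some $d\in D(2^\omega)$. Moreover, $\beta(d)$ depends only on $\val_*d$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:half}, choose $p_n\in L(2)$ and $d_n\in D(2)$ with $p_0=p$ and $p_n=m(d_n,p_{n+1})$. Put $d=\prod_nd_n$. For $(\theta,z,y)\sim d\times c^\omega\times p_n$, let $w$ be $\theta_{\nu(z)}$ if $z$ has a $1$ before position $n$, and $y$ otherwise. Let $Q_n$ be the law of $(z_0,\dots,z_{n-1},w)$.

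In the definition of $Q_{n+1}$, the variable ``$\theta_n$ if $z_n=1$, else $y$'' has law $p_n$ and is independent of $(\theta_i,z_i)_{i<n}$. Hence $Q_{n+1}$ projects to $Q_n$. By (L1) these laws extend to a law $Q$ on $2^\omega\times2$, whose marginals are $c^\omega$ and $Q_0=p$.

Put $f_n(z,w)=w$ and $g_n(\theta,z)=\theta_{\nu(z)}$ if $z$ has a $1$ before position $n$, and let both be $0$ otherwise. By the definition of $Q_n$,
\[(f_0,\dots,f_n)_*Q=(g_0,\dots,g_n)_*(d\times c^\omega).\]
The eventual values of these sequences are $w$ and $\theta_{\nu(z)}$, except where $z$ is the zero stream. That set is null for both laws, hence negligible. Lemma~\ref{lem:cont} gives $p=\beta(d)$.

For the second claim, let $\Theta_n$ be the set of streams $u0111\dots$ with $|u|=n$. For such a stream $\theta$ put $\theta'=u1000\dots$, and for $\theta\notin\bigcup_n\Theta_n$ put $\theta'=\theta$. Then $\theta'$ is a Borel function of $\val(\theta)$. Let $z'$ be $z$ with bit $n$ flipped if $\theta\in\Theta_n$, and $z$ if there is no such $n$. Then $(\theta,z')\sim d\times c^\omega$, by Lemma~\ref{lem:swap}(2) with the identity as one of the involutions. If $z$ has infinitely many ones, then $\theta_{\nu(z')}=\theta'_{\nu(z)}$. So $\beta(d)$ is the law of $\theta'_{\nu(z)}$, which depends only on $\val_*d$.
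\end{proof}

\section{The representation theorem}

For any system of laws and any $p\in L(X)$, define
\[p^\sharp=\emp_*p^\omega.\]
By Lemma~\ref{lem:01}, $p^\sharp\in D(GX)$. We prove Theorem~\ref{thm:rep} in three steps:
\begin{enumerate}
\item Compute $p^\sharp$ when $p$ is produced from fair bits and a deterministic parameter.
\item Show that, given a fair coin, every law on a finite cube is of this kind and is determined by $p^\sharp$.
\item Pass to infinite cubes, and remove the assumption of a coin.
\end{enumerate}

In the next two lemmas $c$ is a fair coin. Call $p\in L(X)$ \emph{sampled} if $p=f_*(d\times c^\omega)$ for some $d\in D(\Theta)$ and $f:\Theta\times2^\omega\to X$. Sampled laws are closed under pushforward and finite products.

\begin{lemma}\label{lem:formula}
Let $p=f_*(d\times c^\omega)$ be sampled, and put $k(\theta)=f(\theta,-)_*\lambda$. Then the empirical measures of $x\sim p^\omega$ converge almost surely, and $p^\sharp=k_*d$.
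\end{lemma}
\begin{proof}
As $d$ is deterministic, $p^\omega$ is the law of $(f(\theta,z^n))_n$, where $(\theta,(z^n)_n)\sim d\times(c^\omega)^\omega$. For each $\theta$, the empirical measures of this sequence converge to $k(\theta)$ outside a set of $\lambda^\omega$-measure zero, by (F3). Reindex the bits by $\omega$ and apply Lemma~\ref{lem:fubini}.
\end{proof}

\begin{lemma}\label{lem:finite}
If $X$ is a finite cube, every $p\in L(X)$ is sampled, and $p\mapsto p^\sharp$ is injective on $L(X)$.
\end{lemma}
\begin{proof}
Identify $G2$ with $[0,1]$. Lemma~\ref{lem:formula} gives $\beta(d)^\sharp=\val_*d$. So the case $X=2$ is Proposition~\ref{prop:binary}.

We reduce to this case by rejection sampling. Let $X=E_0\sqcup E_1$, with chosen points $a_i\in E_i$. Let $F_i:X^\omega\to X$ return the first term in $E_i$, or $a_i$ if there is none. Put $e=(\chi_{E_1})_*p$ and $q_i=F_{i*}p^\omega$. We claim that
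\begin{equation}\label{eq:reject}
y_v\sim p\qquad\text{for }(v,y_0,y_1)\sim e\times q_0\times q_1.
\end{equation}

Let $x\sim p^\omega$, and let $R_n$ be the set on which $n$ is the least positive index with $x_n$ in the same part as $x_0$. By cases and Lemma~\ref{lem:null}, each $E_i$ is either negligible or almost surely visited infinitely often. So $R=\bigcup_nR_n$ is almost sure. Exchanging $x_0$ and $x_n$ preserves $p^\omega$ and $R_n$. Apply Lemma~\ref{lem:swap}(2) to the map which is $x_0$ on $R$ and constant elsewhere. It shows that the first later term in the same part as $x_0$ has law $p$. In other words, $F_v(x')\sim p$ for $(v,x')\sim e\times p^\omega$. By (L2) we may take $x'=x^v$, where $(v,x^0,x^1)\sim e\times p^\omega\times p^\omega$. This proves \eqref{eq:reject}.

We now prove the lemma for laws which are almost surely in a given nonempty $K\subseteq X$, by induction on $|K|$. If $K=\{a\}$, then $p=\delta_a$. Otherwise choose distinct $a_0,a_1\in K$ and let $E_1=\{a_1\}$. Then $q_1=\delta_{a_1}$, and $q_0$ is almost surely in $K\setminus\{a_1\}$. The laws $e,q_0,q_1$ are sampled, so $p$ is sampled by \eqref{eq:reject}.

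Write $p=f_*(d\times c^\omega)$. By their definitions, $e$ and $q_0$ are sampled with this same $d$. Lemma~\ref{lem:formula} then shows that $e^\sharp$ and $q_0^\sharp$ are the images of $p^\sharp$ under the maps
\[\mu\mapsto\mu(E_1)\qquad\text{and}\qquad\mu\mapsto\mu(-\mid E_0),\]
where the latter means $\delta_{a_0}$ if $\mu(E_0)=0$. By the case $X=2$ and the induction hypothesis, $p^\sharp$ determines $e$ and $q_0$. By \eqref{eq:reject} it determines $p$.
\end{proof}

\begin{proposition}\label{prop:rep}
In every system of laws, $p\mapsto p^\sharp$ is an injection $L(X)\to D(GX)$ satisfying
\[(f_*p)^\sharp=(Gf)_*p^\sharp,\qquad(p\times q)^\sharp=\nabla_*(p^\sharp\times q^\sharp),\]
and $d^\sharp=\delta_*d$ for deterministic $d$. If $c$ is a fair coin, it is a bijection with inverse $d\mapsto s_*(d\times c^\omega)$.
\end{proposition}
\begin{proof}
If $d$ is deterministic then $d^\omega$ is the law of a constant sequence, so $d^\sharp=\delta_*d$.

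Suppose there is a fair coin. Let $p\in L(2^\omega)$, with marginals $p_n$ on $2^n$. Measures on $2^\omega$ converge weakly exactly when all their finite marginals converge. By Lemmas~\ref{lem:formula} and~\ref{lem:finite}, the empirical measures of $x\sim p^\omega$ therefore converge almost surely, and $p_n^\sharp$ is the image of $p^\sharp$ under $G(2^\omega)\to G(2^n)$. So $p^\sharp$ determines each $p_n$, and hence $p$. This proves injectivity for all cubes.

By (F2) and Lemma~\ref{lem:formula}, $(s_*(d\times c^\omega))^\sharp=d$ for every $d\in D(GX)$. So the map is bijective with the stated inverse, and every law is sampled. The two identities now follow from Lemma~\ref{lem:formula}.

In general, each identity, and each instance of injectivity, involves at most two laws $p,q$. Apply Proposition~\ref{prop:dichotomy} to $p\times q$. The operation $\sharp$ commutes with the projections to $L_0$ and $L_1$, and we have dealt with $L_1$. In $L_0$ the laws $p,q$ are deterministic. There the identities follow from $d^\sharp=\delta_*d$, and injectivity follows because $\delta:X\to GX$ has a Borel left inverse.
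\end{proof}

Applied to the systems $\cC(A,-)$, this gives a way of transferring theorems from measure theory.

\begin{corollary}\label{cor:transfer}
Let $\cC$ have decidable streams, let $p:A\to X$ be a morphism into a cube, and let $f,g:X\to Y$ be maps of cubes. Then $fp=gp$ if and only if $p^\sharp$ lies in $\{\mu:f_*\mu=g_*\mu\}$. In particular, $\chi_Ep=1$ if and only if $p^\sharp$ lies in $\{\mu:\mu(E)=1\}$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:rep}, $fp=gp$ is equivalent to $Gf\circ p^\sharp=Gg\circ p^\sharp$. Apply \eqref{eq:liesin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Injectivity and parts 1--3 follow from Propositions~\ref{prop:system} and~\ref{prop:rep}. A fair coin $I\to2$ gives one in each $\cC(A,-)$, and hence gives bijectivity. Conversely, if $c:I\to2$ has $c^\sharp=1/2$, then $(\neg c)^\sharp=c^\sharp$, so $\neg c=c$.

For part 4, let $P=p^\omega q:A'\to X^\omega$. It is invariant under the countably many finite permutations of coordinates, so $P^\sharp$ lies in the set of exchangeable measures. By (F5), the maps $G\pi_0$ and $\mathrm{bar}\circ G(\emp)$ agree on that set. Hence
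\[(pq)^\sharp=G\pi_0\circ P^\sharp=\mathrm{bar}\circ G(\emp)\circ P^\sharp=\mathrm{bar}\circ(\emp\circ P)^\sharp=\mathrm{bar}\circ(p^\sharp q)^\sharp.\qedhere\]
\end{proof}

\section{The ergodic theorem}\label{sec:ergodic}

Let $\cC$ have decidable streams, and let $p:A\to W$ be a morphism between arbitrary objects. By Proposition~\ref{prop:borel}, any Borel function can be applied to countably many deterministic morphisms $W\to\R$. In particular, a Borel condition on them defines a deterministic $\chi:W\to2$.

\begin{definition}
Such a condition holds \emph{with probability one} if $\chi p=1$.

Let $M:G\R\to\R$ give the mean of a measure with finite first moment, and $0$ on other measures. A deterministic $h:W\to\R$ is \emph{$p$-integrable} if $(hp)^\sharp$ lies in the set of measures with finite first moment. Its \emph{integral} is the deterministic morphism
\[\int h\,dp=M\circ(hp)^\sharp:A\to\R.\]
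We say that $h_n\to h$ \emph{in $L^1$} if each $|h_n-h|$ is $p$-integrable and $(\int|h_n-h|\,dp)_n:A\to\R^\omega$ lies in the set of sequences tending to zero.

If $T:W\to W$ is deterministic and $Tp=p$, we call $p$ \emph{ergodic} if $ep$ is deterministic for every deterministic $e:W\to2$ with $eT=e$ (compare \cite{MP}).
\end{definition}

Bounded maps are integrable, by Corollary~\ref{cor:transfer}. In a positive Markov category \cite{Fritz}, the equation $\chi p=1$ is equivalent to the usual $p$-almost sure equality of $\chi$ and $1$.

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
Let $\ell:\R^\omega\to\R$ be the limit of $\frac1n\sum_{k<n}x_k$ when it exists in $\R$, and $0$ otherwise. Put $\bar f=\ell\circ(fT^k)_k$. Since $\ell$ is shift invariant, $\bar fT=\bar f$.

Let $e:W\to2$ be deterministic and invariant, and consider the deterministic morphism
\[o=(e,f,fT,fT^2,\dots):W\to2\times\R^\omega.\]
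Let $\sigma(v,x_0,x_1,\dots)=(v,x_1,x_2,\dots)$. Then $\sigma o=oT$, so $P=op$ satisfies $\sigma P=P$. By Corollary~\ref{cor:transfer} and the integrability of $f$, the morphism $P^\sharp$ lies in the Borel set $H$ of $\sigma$-invariant measures for which $x_0$ is integrable.

By (F4), every $\mu\in H$ has the following properties: $\ell$ is integrable, the averages converge to $\ell$ almost everywhere and in $L^1$, and $\int v\ell\,d\mu=\int vx_0\,d\mu$. Each property defines a Borel set of measures containing $H$, so $P^\sharp$ lies in each of these sets. Convergence with probability one follows from Corollary~\ref{cor:transfer}. For every map $h:2\times\R^\omega\to\R$ we have $(hop)^\sharp=Gh\circ P^\sharp$, and hence
\[\int ho\,dp=M\circ Gh\circ P^\sharp.\]
Together with \eqref{eq:liesin}, this gives the integrability of $\bar f$, convergence in $L^1$, and part 2.

Suppose $p$ is ergodic. For each rational $r$, the morphism $\chi_{(-\infty,r]}\bar fp$ is deterministic. By parts 1 and 2 of Theorem~\ref{thm:rep}, $(\bar fp)^\sharp$ lies in the set of measures giving each $(-\infty,r]$ mass $0$ or $1$. These measures satisfy $\mu=\delta_{M(\mu)}$. So
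\[(\bar fp)^\sharp=\delta\circ\int\bar f\,dp=\Big(\int\bar f\,dp\Big)^\sharp.\]
By injectivity, $\bar fp=\int\bar f\,dp$. This equals $\int f\,dp$ by part 2 with $e=1$.
\end{proof}

The dynamics need not be deterministic. Let $T:W\to W$ be any morphism, and let $f:W\to\R$ be deterministic. Define $o_1=f$ and $o_{n+1}=\langle f,o_nT\rangle$. These are compatible, so they define a morphism $o:W\to\R^\omega$, which records the values of $f$ along a path of the Markov chain $T$.

\begin{corollary}
If $Tp=p$ and $f$ is $p$-integrable, then the averages of the sequence $op:A\to\R^\omega$ converge with probability one and in $L^1$.
\end{corollary}
\begin{proof}
Comparing finite marginals, $o$ followed by the shift is $oT$. So $op$ is shift invariant. Apply Theorem~\ref{thm:ergodic} to the shift on $\R^\omega$ and the first coordinate.
\end{proof}

Finally, once there is a coin, several properties that are usually taken as axioms hold automatically on cubes.

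\begin{corollary}
Suppose $\cC$ has decidable streams and a fair coin $c:I\to2$. Let $X,Y$ be cubes, and put $\samp=s\circ(\id\otimes c^\omega):GX\to X$.
\begin{enumerate}
\item Composition with $\samp$ is a bijection $\Cdet(A,GX)\to\cC(A,X)$.
\item Every morphism $p:A\to X\otimes Y$ has a conditional $X\otimes A\to Y$.
\item Every morphism $p:A\to X^\omega$ which is invariant under finite permutations satisfies $p=\samp^\omega\circ\emp\circ p$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first part is Proposition~\ref{prop:rep}.

For the second, there is a Borel map $k:X\times G(X\times Y)\to GY$ such that $k(-,\mu)$ is a regular conditional distribution for each $\mu$ (see \cite{BM}). Take $\samp\circ k\circ(\id\otimes p^\sharp)$ as the conditional. We must show that $(x,s(k(x,\mu),z))\sim p$ when $(x,\mu,z)\sim p_X\times p^\sharp\times c^\omega$, where $p_X$ is the marginal of $p$. By Proposition~\ref{prop:rep}, applying $\sharp$ to this law gives the composite of $p^\sharp$ with
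\[\mu\mapsto\int\delta_x\otimes k(x,\mu)\,\mu_X(dx).\]
This map is the identity, so the claim follows by injectivity.

For the third, applying $\sharp$ to the right-hand side likewise gives the composite of $p^\sharp$ with $\Pi\mapsto\int\emp(x)^\omega\,\Pi(dx)$. This equals $p^\sharp$ by (F5), Corollary~\ref{cor:transfer} and \eqref{eq:liesin}.
\end{proof}

\section{Further work}

Theorem~\ref{thm:rep} describes a morphism into a general object $W$ through its real-valued observables, which is all that the ergodic theorem requires. These observables need not determine the morphism. It would be useful to know which further axioms give an idempotent $W\to W$ that samples a point from the ergodic component of its input, since this would connect Theorem~\ref{thm:ergodic} with the decomposition theorems of \cite{MP,EP}.

Categories of continuous kernels do not satisfy (Z), and the Vietoris example shows that (Z) cannot simply be dropped. In such categories, containing a $1$ is an open condition on a stream but not a decidable one. We do not know whether a weakening of (Z) along these lines, together with some form of cancellation, still forces probabilities to be real.

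Lastly, the axioms for empirical sampling in \cite{FGLPS} do not mention coproducts, so they apply in settings that ours do not. Whether they imply an ergodic theorem by themselves is not addressed here.

\end{document}
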